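# Finite generation and finite presentation of Herstein's Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herstein asked when the Lie algebras $[R,R]$ and $[K,K]$ of an associative algebra $R$ are finitely generated. For $[R,R]$ we give a necessary and sufficient condition in characteristic not 2. We prove that both Lie algebras are finitely generated for every finitely generated simple algebra, in every characteristic. We also prove that if an infinite-dimensional unital simple algebra of characteristic not 2 is finitely presented, then so are the universal central extensions of $[R,R]$ and $[K,K]$. No idempotents or nilpotent elements are assumed.

## 1. Introduction

Let $\Phi$ be a commutative Noetherian ring, for example a field or $\mathbb Z$. Let $R$ be an associative $\Phi$-algebra, not necessarily unital. If $R$ has a $\Phi$-linear involution, put $K=\{a-a^*:a\in R\}$. When $\frac12\in\Phi$, this is the set of all skew elements. We write $L^{(0)}=L$ and $L^{(s+1)}=[L^{(s)},L^{(s)}]$ for the derived series of a Lie algebra.

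Osborn proved that, when $\frac12\in\Phi$, the Jordan algebras attached to a finitely generated associative algebra are finitely generated. Herstein [7] raised the corresponding question for Lie algebras. To my knowledge, the best previous results are the following. The first three are over a field of characteristic not 2, with $R$ finitely generated.

* Alahmadi, Alsulami, Jain and Zelmanov [3] proved that $[R,R]$ is finitely generated if $ReR=R(1-e)R=R$ for an idempotent $e$. They proved that $[K,K]$ is finitely generated if $ee^*=e^*e=0$ and $ReR=R(1-e-e^*)R=R$. For simple $R$ with a nonzero idempotent satisfying $ee^*=e^*e=0$, they proved finite generation of $[K,K]$ modulo the centre.
* Alahmadi and Alsulami [2] proved that all $R^{(s)}$, $s\ge1$, are finitely generated if $R$ is generated by finitely many nilpotent elements.
* Alahmadi and Alharthi [1] proved that all $K^{(s)}$, $s\geq 1$, are finitely generated if $R$ is nil.
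* Zelmanov and Zhang [10] proved that the universal central extension of $\mathfrak{sl}_n(A)$, $n\ge3$, is finitely presented when $A$ is.

All of these require idempotents or nilpotent elements, so none applies to a simple domain. We prove the following. The word *finite* means finitely generated as a $\Phi$-module.

**Theorem A.** *Suppose $\frac12\in\Phi$. Let $R$ be any associative algebra and let $L=[R,R]$. Then $L$ is a finitely generated Lie algebra if and only if $L/[L,L]$ is finite and the associative subalgebra generated by $L$ is finitely generated.*

We treat two cases together.

* In the *plain case*, put $\tau(a)=a$.
* In the *involutive case*, put $\tau(a)=a-a^*$.

Set $\mathfrak g(R)=\tau(R)$, which is $R$ or $K$ respectively. Define $d$ by the following table.

| | $\frac12\in\Phi$ | otherwise |
|---|---|---|
| plain | 1 | 2 |
| involutive | 2 | 4 |

Let $I_d(R)$ be the ideal generated by the values of the standard polynomial of degree $2d$. Thus $R/I_1(R)$ is the largest commutative quotient of $R$.

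**Theorem B.** *Let $R$ be finitely generated, with $R/I_d(R)$ finite. Let $s\ge1$. Then every Lie subalgebra $G$ with $\mathfrak g(R)^{(s)}\subseteq G\subseteq\tau[R,R]$ is finitely generated. In particular, $\mathfrak g(R)^{(s)}$ is finitely generated.*

Over a field, the hypothesis says that $R$ has only finitely many irreducible representations of dimension at most $d$ over the algebraic closure. Theorem B contains the results of [1], [2] and [3], and all four values of $d$ are optimal (§3.3).

**Corollary C.** *Let $R$ be a simple ring that is finitely generated over $\Phi$, where $\Phi$ is a field or $\mathbb Z$. Then $[R,R]$ is a finitely generated Lie $\Phi$-algebra. If $R$ has an involution, so is $[K,K]$.*

**Theorem D.** *Let $R$ be an infinite-dimensional, finitely presented, unital simple algebra over a field of characteristic not 2. Let $L=[R,R]$, or let $L=[K,K]$ for an involution of $R$.*

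1. *The Lie algebra $L$ is perfect, and its universal central extension is finitely presented.*
2. *$L$ itself is finitely presented if and only if $\mathcal H(R)$ is finite-dimensional.*

*Here $\mathcal H(R)$ is the cyclic homology group $HC_1(R)$ in the plain case, and the direct summand of it defined in §4.1 in the involutive case.*

For instance, the Weyl algebra $A_n$ over a field $F$ of characteristic zero has Hochschild homology concentrated in degree $2n$. So $[A_n,A_n]=A_n$ and $HC_1(A_n)=0$. Hence $A_n$ is a finitely presented Lie algebra, and so is the simple Lie algebra $A_n/F$.

Theorem A concerns only $[R,R]$. I do not obtain an analogous criterion for $[K,K]$ when $R$ has infinitely many two-dimensional representations.

**The method.** Herstein's theory of Lie ideals rewrites a commutator as a sum of brackets of other commutators. In a graded algebra the new factors have smaller degree, and this is how [2] proceeds. In general, using the relations of $R$ increases length. We therefore do the rewriting once, on generic variables, at a fixed cost in length, and then substitute very long words for the variables. Each factor of each bracket misses at least one long word, which outweighs the fixed cost. The same principle, applied to relations, gives Theorem D.

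## 2. Lie ideals and prime quotients

Write $a\circ b=ab+ba$, and write $\operatorname{alg}(U)$ for the associative subalgebra generated by $U$. We use the identities
$$[ab,c]=[a,bc]+[b,ca],\qquad \tau[k,a]=[k,\tau a]\quad(k\in\mathfrak g(A)).\tag{1}$$
The second gives $\mathfrak g(A)^{(1)}\subseteq\tau[A,A]$.

For a Lie ideal $U$ of $\mathfrak g(A)$, let $J(U)$ be the ideal of $A$ generated by the following elements, with all $u_i\in U$:
$$[u_1,u_2]\ \text{ (plain case)},\qquad [u_1\circ u_2,u_3]\,[u_4\circ u_5,u_6]\ \text{ (involutive case)}.\tag{2}$$
The first lemma is a form of Herstein's classical argument [6].

**Lemma 1.** *We have $J(U)\subseteq\operatorname{alg}(U)$ and $\tau[J(U),A]\subseteq U$.*

*Proof.* Put $B=\operatorname{alg}(U)$. By (1), the set $\{a:\tau[a,A]\subseteq U\}$ is a subalgebra containing $U$. So it suffices to show that $J(U)\subseteq B$.

In the plain case, $[B,A]\subseteq B$. For $u,v\in U$ we have $[u,v]a=[u,va]-v[u,a]\in B$. So the right ideal generated by $[u,v]$ lies in $B$. If $r$ is in this right ideal, then $ar=[a,r]+ra\in B$.

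In the involutive case, for $u\in U$ and $a\in A$,
$$[u^2,a]=[u,\tau(ua)]+[u,\tau a]u\in B.$$
Hence $[h,A]\subseteq B$ for $h=u_1\circ u_2$. Therefore
$$[h,u]a=[h,ua]-u[h,a]\in B,\qquad a[h,u]=[h,au]-[h,a]u\in B.$$
Multiplying elements of these two kinds gives $J(U)\subseteq B$. ∎

We need two standard theorems.

* **Amitsur** [4]. Suppose a ring with involution satisfies a multilinear identity in $y_1,y_1^*,\dots,y_N,y_N^*$ in which $y_1\cdots y_N$ has coefficient 1. Then it is a PI ring.
* **Posner–Rowen** [9]. If a prime ring $A$ has a nonzero PI ideal, then its centre $Z$ is a nonzero domain and $A$ embeds in $A\otimes_Z\Omega\cong M_n(\Omega)$. Here $\Omega$ is the algebraic closure of the fraction field of $Z$. Consequently every nonzero ideal of $A$ spans $M_n(\Omega)$.

**Lemma 2.** *Let $\mathfrak a$ be an ideal of $A$, invariant under $*$ in the involutive case, and let $U=\mathfrak g(\mathfrak a)^{(s)}$. If $P$ is a prime ideal with $J(U)\subseteq P$ and $\mathfrak a\not\subseteq P$, then $I_d(A)\subseteq P$.*

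*Proof.* In (2), replace the $u_i$ by $s$-th derived commutators in disjoint sets of variables. This gives a multilinear polynomial $f$ in which $y_1\cdots y_N$ has coefficient 1. It vanishes on the image $V$ of $\mathfrak g(\mathfrak a)$ in $\bar A=A/P$.

We first show that $\bar A\subseteq M_n(\Omega)$ for some $n$, and identify the $\Omega$-span $\mathfrak h$ of $V$.

In the plain case, $V$ is a nonzero ideal. In the involutive case with $P^*\ne P$, we have $\tau a\equiv a \pmod P$ for $a\in\mathfrak a\cap P^*$, so $V$ contains a nonzero ideal. In both situations Posner–Rowen applies, and $\mathfrak h=M_n(\Omega)$.

If $P^*=P$, the image of $\mathfrak a$ is PI by Amitsur's theorem, so Posner–Rowen applies again. If $c\ne c^*$ for some central $c\in\bar A$, then the identity $(c-c^*)a=\tau(ca)-c^*\tau(a)$ gives $\mathfrak h=M_n(\Omega)$. Otherwise $*$ extends $\Omega$-linearly to $M_n(\Omega)$, and $\mathfrak h=\tau(M_n(\Omega))$. Up to conjugacy, this extension is the transpose or the symplectic involution.

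By multilinearity, $f$ vanishes on $\mathfrak h$. So the expression (2) vanishes on every perfect Lie subalgebra of $\mathfrak h$. By the Amitsur–Levitzki theorem, it remains to deduce that $n\le d$.

In the plain case this holds because $\mathfrak{sl}_n$ is nonzero and perfect unless $n=1$, or $n=2$ in characteristic 2.

In the involutive case, the span $\mathfrak o_3$ of the matrices $e_{ij}-e_{ji}$, $i,j\le3$, is perfect in every characteristic. For $u=e_{12}-e_{21}$ and $v=e_{23}-e_{32}$,
$$[u\circ v,u]^2=e_{22}+e_{33}\ne0.$$
This excludes $n\ge3$ for the full matrix algebra and for the transpose involution. It also excludes $n\ge6$ for the symplectic involution, by using the matrices $\operatorname{diag}(a,-a^T)=\operatorname{diag}(a,a)$ with $a\in\mathfrak o_3$.

The remaining case is the symplectic involution with $n=4$, in characteristic not 2. Here $\mathfrak h=\mathfrak{sp}_4$ is perfect. Write the involution on $2\times2$ blocks as $(a_{ij})\mapsto(\operatorname{adj}a_{ji})$. Take $u=\operatorname{diag}(1,-1,0,0)$ and $v=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. Then $[u\circ u,v]^2=4\ne0$. ∎

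## 3. Finite generation

### 3.1. Zimin words

Let $X$ be a finite alphabet. Let $\mathcal F$ be the free nonunital algebra on $X$ and further variables $z_0,z_1,\dots$. In the involutive case, every letter comes with a formal adjoint, and $X=X^*$. Let $\mathfrak z$ be the ideal generated by the $z_i$ and their adjoints. The *degree in $z_i$* counts both $z_i$ and $z_i^*$.

The Zimin words [11], $Z_r=Z_r(b;z_1,\dots,z_r)$, are defined by
$$Z_0=b,\qquad Z_r=Z_{r-1}z_rZ_{r-1}.$$

**Lemma 3.** *Let $b\in I_d(\mathcal F)$ and $U=\mathfrak g(\mathfrak z)^{(s)}$. Then $Z_r\in J(U)$ for all large $r$.*

*Proof.* An ideal containing one $Z_r$ contains all later ones. Suppose that $J(U)$ contains none. Choose an ideal $P\supseteq J(U)$ maximal among those containing no $Z_r$.

Any two ideals properly containing $P$ contain a common $Z_r$, so their product contains $Z_{r+1}$. Thus $P$ is prime. Since $Z_1\notin P$, we have $\mathfrak z\not\subseteq P$. Lemma 2 now gives $Z_0=b\in P$, a contradiction. ∎

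The next lemma is the familiar unavoidability of Zimin words.

**Lemma 4.** *Fix a finite alphabet $W$ and integers $r,c\geq 0$. Every sufficiently long word over $W$ has the form*
$$y_0\,Z_r(b;y_1,\dots,y_r)\,y_{r+1},$$
*where $b\in W$ and every $y_i$ has length greater than $c$.*

*Proof.* Reserve $c+1$ letters at each end. It then suffices to find a factor $Z_r(b;y_1,\dots,y_r)$. For $r=0$ this is trivial.

Suppose that length $N$ suffices for $r-1$. A long enough word contains $|W|^N+1$ blocks of length $N$, separated by gaps longer than $c$. Two of these blocks are equal, so they contain the same instance of $Z_{r-1}$. Let $y_r$ be the word between these two instances. ∎

### 3.2. Proof of Theorem B

Let the image of $X$ generate $R$. Let $R_n$ be the span of the images of the words of length at most $n$. By (1), the finite modules
$$\mathcal L_n:=\sum_{i+j\le n}\tau[R_i,R_j]=\sum_{x\in X}\tau[x,R_{n-1}]$$
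have union $\tau[R,R]$. Put $\mathcal D_n=\mathcal L_n\cap\mathfrak g(R)^{(s)}$. We shall find $n_0$ such that
$$\mathcal L_n\subseteq\mathcal L_{n-1}+[\mathcal D_{n-1},\mathcal D_{n-1}]\qquad(n>n_0).\tag{3}$$

This suffices. Since $\mathcal D_{n-1}\subseteq G$, it gives
$$G\cap\mathcal L_n\subseteq (G\cap\mathcal L_{n-1})+[G\cap\mathcal L_{n-1},\,G\cap\mathcal L_{n-1}].$$
So $G$ is generated by $G\cap\mathcal L_{n_0}$, which is finite because $\Phi$ is Noetherian.

**Step 1: a new alphabet.** Choose $\ell\ge2$ with $R=R_{\ell-1}+I_d(R)$. Let $W$ be the set of words of length $\ell$. For each $v\in W$, choose $b_v\in I_d(R)$ with $b_v\equiv v\pmod{R_{\ell-1}}$. Lift it to an element $\tilde b_v\in I_d(\Phi\langle X\rangle)$. The lift may have large degree.

**Step 2: finitely many generic identities.** Apply Lemmas 3 and 1 to $U=\mathfrak g(\mathfrak z)^{(s+1)}$. We obtain one integer $r$ and, for each $x\in X$ and $v\in W$, an identity in $\mathcal F$:
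$$\tau\big[x,\;z_0\,Z_r(\tilde b_v;z_1,\dots,z_r)\,z_{r+1}\big]=\sum_j[f_j,g_j],\qquad f_j,g_j\in\mathfrak g(\mathfrak z)^{(s)}.\tag{4}$$

The left side is homogeneous in the $z_i$, say of multidegree $(e_0,\dots,e_{r+1})$. Taking homogeneous components, we may assume that $f_j$ and $g_j$ are homogeneous in the $z_i$. Their multidegrees are then nonzero and add up to $(e_0,\dots,e_{r+1})$.

Since $s\ge1$, each $f_j$ and $g_j$ is a combination of elements $\tau[m,m']$ of the same multidegree, with $m,m'$ monomials. Let $c$ bound the number of letters from $X$ in all these finitely many products $mm'$.

**Step 3: substitution.** Let $w$ be a word of length $n-1$, with $n$ large. Cut it into blocks from $W$, followed by a remainder of length less than $\ell$. Replace each block $v$ by $b_v$. This changes $w$ by an element of $R_{n-2}$.

Apply Lemma 4 to the sequence of blocks, and absorb the remainder into the last factor. We get
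$$w\equiv y_0\,Z_r(b_v;y_1,\dots,y_r)\,y_{r+1}\pmod{R_{n-2}},$$
where $y_i\in R_{n_i}$, $\;n_i>c$, and $\sum e_in_i\le n-1$.

Substitute $z_i\mapsto y_i$ in (4). Each $f_j$ and each $g_j$ lacks at least one occurrence of a variable. Its value therefore lies in $\mathcal L_k$ for some
$$k\le c+\sum_i e_in_i-\min_i n_i<n.$$
The value also lies in $\mathfrak g(R)^{(s)}$. Hence $\tau[x,w]\in\mathcal L_{n-1}+[\mathcal D_{n-1},\mathcal D_{n-1}]$. This proves (3). ∎

### 3.3. Consequences and sharpness

**Proof of Theorem A.** Both conditions are clearly necessary. Assume that they hold. Put $B=\operatorname{alg}(L)$, and let $J=J(L)$ be the ideal of $R$ generated by $[L,L]$. By Lemma 1, $J\subseteq B$. Hence
$$J^3\subseteq J[L,L]J\subseteq I_1(B).$$

By Lemma 2 with $\mathfrak a=R$, every prime ideal containing $J$ contains $L$. So every element of $L$ is nilpotent modulo $J$, and hence modulo $I_1(B)$.

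Since $B$ is finitely generated, it is generated by finitely many elements of $L$. Thus $B/I_1(B)$ is commutative and generated by finitely many nilpotent elements, so it is finite. By Theorem B, $[B,B]$ is finitely generated. Finally, $[L,L]\subseteq[B,B]\subseteq L$ and $L/[L,L]$ is finite. So $L$ is finitely generated. ∎

**Proof of Corollary C.** If $I_d(R)=R$, apply Theorem B. Otherwise $R$ is a simple PI ring, and so is finite-dimensional over its centre, which is a field. The centre is a finitely generated $\Phi$-algebra by the Artin–Tate lemma. It is therefore finite by the Nullstellensatz. So $R$ is finite, and the conclusion is immediate. ∎

**The earlier results.** The hypothesis of Theorem B is easy to check in each case.

* If $R$ is generated by finitely many nilpotent elements, or merely algebraic ones, then $R/I_1(R)$ is finite-dimensional.
* If $R$ is finitely generated and nil, or merely algebraic, then $R/I_d(R)$ is finite-dimensional by Kaplansky's theorem on algebraic PI algebras [9].
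* If $ReR=R(1-e)R=R$, then $R/I_1(R)=0$.
* Suppose $ee^*=e^*e=0$ and $ReR=R(1-e-e^*)R=R$. Then $I_2(R)=R$. Otherwise some prime ideal contains $I_2(R)$ but not $e$. The quotient embeds in $2\times2$ matrices over a field, where $e$, $e^*$ and $1-e-e^*$ would be three nonzero orthogonal idempotents.

**Sharpness.** Let $F$ be a field, and let $T$ be the algebra of upper triangular $2\times2$ matrices over $F[t]$.

* $[T,T]$ is abelian and infinite-dimensional [3]. So the hypothesis for $d=1$ cannot be dropped.
* In characteristic 2, $R=M_2(F[t])$ has $I_1(R)=R$, but $[R,R]$ is nilpotent and infinite-dimensional.
* In characteristic not 2, take $R=M_2(F)\otimes T$, with the adjugate involution on each factor. Then $I_1(R)=R$, but $[K,K]\cong\mathfrak{sl}_2(F[t])\oplus F[t]$ has an infinite-dimensional abelian direct summand.
* In characteristic 2, take $R=M_4(F[t])$ with the symplectic involution. Then $I_3(R)=R$. The algebra $[K,K]$ consists of the matrices $\left(\begin{smallmatrix}a&b\\c&a^T\end{smallmatrix}\right)$ with $\operatorname{tr}a=0$ and $b,c$ alternating. All its brackets are scalar matrices, so it is nilpotent and infinite-dimensional.

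## 4. Multilinear relations

From now on, $F$ is a field of characteristic not 2, algebras are unital, and $R$ is as in Theorem D. By the proof of Corollary C, $R$ is not PI. In particular, it is infinite-dimensional over its centre.

Lemma 2 with $P=0$ shows that $J(L)\ne0$, so $J(L)=R$. Lemma 1 then gives $L=\tau[R,R]$.

In the involutive case we now rescale, putting $\tau(a)=\frac12(a-a^*)$. Thus $\tau$ is a projection in both cases. Put $\nu=1$ in the plain case and $\nu=2$ in the involutive case.

### 4.1. A central extension

For an algebra $A$, let $\mathcal C(A)$ be the space spanned by bilinear symbols $\langle a,b\rangle$, subject to
$$\langle a,b\rangle=-\langle b,a\rangle,\qquad \langle ab,c\rangle=\langle a,bc\rangle+\langle b,ca\rangle,\qquad \langle a^*,b^*\rangle=\langle a,b\rangle.\tag{5}$$
The third relation is imposed only in the involutive case. Define
$$\kappa\langle a,b\rangle=\tau[a,b],\qquad [\xi,\eta]=\langle\kappa\xi,\kappa\eta\rangle.$$

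By (5), $\mathcal C(A)$ is a Lie algebra and $\kappa:\mathcal C(A)\to\tau[A,A]$ is a central extension. This is a standard construction; compare Kassel–Loday [8]. Put $\mathcal H(A)=\ker\kappa$. In the plain case this is $HC_1(A)$. In the involutive case it is the space of coinvariants of $HC_1(A)$ under $\langle a,b\rangle\mapsto\langle a^*,b^*\rangle$.

Our goal is to prove that $\mathcal C(R)$ is perfect and finitely presented.

Let $\tilde R$ be obtained from $R$ by freely adjoining $z_1,z_2,z_3$, together with their adjoints in the involutive case. For nonempty $S\subseteq\{1,2,3\}$, a subscript $S$ denotes the component of degree 1 in $z_i$ for $i\in S$ and degree 0 in the other variables. Put $L_S=(\tau[\tilde R,\tilde R])_S$.

**Lemma 5.** *The map $\kappa:\mathcal C(\tilde R)_S\to L_S$ is an isomorphism.*

*Proof.* Fix $i\in S$, and let $D$ be the subalgebra of degree 0 in $z_i$. In the plain case, the part of degree 1 in $z_i$ is the free $D$-bimodule on $z_i$. By (5), the linear map $pz_iq\mapsto\langle p,z_iq\rangle$ sends $[a,pz_iq]$ to $\langle a,pz_iq\rangle$, for $a,p,q\in D$. So it is a left inverse of $\kappa$.

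In the involutive case, use the free generators $z_i,z_i^*$ and argue in the same way before imposing the third relation. Imposing it amounts to taking coinvariants of a group of order 2, which is an exact functor. ∎

Put $M_i=Rz_iR$ and $N_i=[R,M_i]$. Then $L_i=\tau N_i$.

An *index* $\alpha$ is one of $1,2,3$, or, in the involutive case, also one of $1^*,2^*,3^*$. Write $|i|=|i^*|=i$. Given $m_i\in M_i$, put $m_{i^*}=-m_i^*$, and put $M_{i^*}=M_i^*$. Then
$$\sum_{|\alpha|=i}m_\alpha=\nu\,\tau m_i.$$
By (1), $L_{ij}$ is spanned by the elements $\tau[m_\alpha,m_\beta]$ with $|\alpha|=i$ and $|\beta|=j$.

### 4.2. Balanced forms

Let $E=M_1\otimes\dots\otimes M_k$, with $k=2$ or $3$. Call the left and right sides of the $M_i$ *slots*. Multiplication by $R$ in the $2k$ slots makes $E$ a free left module of rank one over $\Lambda=(R\otimes R^{\rm op})^{\otimes k}$. We identify $E$ with $\Lambda$. The dual space $E^\vee$ is a right $\Lambda$-module.

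An *edge* is a pair of slots of one of two kinds.

* The *loop* $ii$ consists of the two slots of $M_i$.
* For $|\alpha|\ne|\beta|$, the edge $\alpha\beta$ consists of the two slots that meet in the product $m_\alpha m_\beta$. In the involutive case, $\alpha\beta=\beta^*\alpha^*$.

The two slots of an edge $e$ make every $\Lambda$-module an $R$-bimodule. If both slots are on the same side, we twist one of them by $*$. Let $J_e=[R,E]$ for this bimodule structure. Passing to $E/J_{\alpha\beta}$ replaces $M_{|\alpha|}\otimes M_{|\beta|}$ by $M_\alpha M_\beta$. Passing to $E/J_{ii}$ replaces $M_i$ by $M_i/N_i$.

A form $v\in E^\vee$ is *$e$-balanced* if it vanishes on $J_e$. Equivalently, $v$ is central for the bimodule structure defined by $e$.

We shall repeatedly use the following fact from linear algebra. A form that vanishes on a finite intersection of subspaces is a sum of forms that vanish on the individual subspaces.

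The next lemma is similar in spirit to the standard solutions of functional identities [5].

**Lemma 6.** *Let $\Sigma$ be a set of edges. Suppose that $\sum_{e\in\Sigma}v_e=0$, where $v_e$ is $e$-balanced. Then there are forms $w_{e,f}=-w_{f,e}$, indexed by pairs of disjoint edges in $\Sigma$, such that $w_{e,f}$ is both $e$-balanced and $f$-balanced, and*
$$v_e=\sum_f w_{e,f}.$$

*Proof.* Say that a $\Lambda$-module has *type $e$* if, for the bimodule structure defined by $e$, it is a sum of copies of the simple bimodule $R$. This property passes to subquotients. If $v$ is $e$-balanced, then $v\Lambda$ has type $e$, because it is generated as a bimodule by central elements.

*Claim. If distinct edges $e$ and $g$ share a slot, then no nonzero module $N$ has both types.*

Let $Z$ be the centre of $R$. Since $N$ has type $e$, we have $N\cong R\otimes_ZN_0$, where $N_0$ is the space of $e$-central elements. The shared slot acts on the factor $R$, say by left multiplication. The other slot of $g$ acts on $N_0$.

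Since $N$ has type $g$, it contains a nonzero $g$-central element $\sum a_t\otimes n_t$. Take the $n_t$ linearly independent over $Z$. For every $a\in R$, centrality gives $\sum aa_t\otimes n_t=\sum a_t\otimes n_t'$ for some $n'_t\in N_0$. Thus $\sum Za_t$ is a nonzero left ideal, finite-dimensional over $Z$. The simple ring $R$ acts faithfully on it, which contradicts $\dim_ZR=\infty$. This proves the claim.

We now use induction on $|\Sigma|$. Fix $e\in\Sigma$. Write $\Lambda=\Lambda_e\otimes\Lambda'$, where $\Lambda_e$ comprises the two slots of $e$. For $f\in\Sigma$ disjoint from $e$, we have $J_f=\Lambda_e\otimes J_f'$ for a right ideal $J'_f$ of $\Lambda'$.

Let $\xi\in\bigcap_fJ_f'$, where an empty intersection means $\Lambda'$. Then $v_f\xi=0$ for all these $f$. Hence
$$v_e\xi=-\sum_gv_g\xi,$$
where $g$ runs over the other edges of $\Sigma$ that meet $e$. So the module $v_e\xi\Lambda$ has type $e$ and lies in a finite sum of modules of these types $g$. It therefore has a finite filtration whose factors vanish by the claim. Thus $v_e\xi=0$.

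Write $E/J_e=Q\otimes\Lambda'$. We have shown that $v_e$, as a form on this space, vanishes on $Q\otimes\bigcap J'_f=\bigcap(Q\otimes J'_f)$. Hence $v_e=\sum_fw_{e,f}$, with $w_{e,f}$ both $e$-balanced and $f$-balanced. Replace each $v_f$ by $v_f+w_{e,f}$, delete $e$, and apply the induction hypothesis. ∎

### 4.3. The relations in degree three

**Proposition 7.**

(a) *$L_{12}=[L_1,L_2]$.*

(b) *The kernel of the bracket map*
$$(L_{12}\otimes L_3)\oplus(L_{23}\otimes L_1)\oplus(L_{31}\otimes L_2)\longrightarrow L_{123}$$
*is spanned by the Jacobi tensors*
$$[f_1,f_2]\otimes f_3+[f_2,f_3]\otimes f_1+[f_3,f_1]\otimes f_2,\qquad f_i\in L_i.$$

*Proof.* (a) Let $\phi$ be a form on $L_{12}$ that vanishes on $[L_1,L_2]$. Extend it to $\tilde R_{12}$ so that $\phi=\phi\tau$. Define
$$v_{\alpha\beta}(m_1\otimes m_2)=\pm\phi(m_\alpha m_\beta),$$
with the plus sign exactly when $|\alpha|=1$. This form is $\alpha\beta$-balanced. It depends only on the edge, since in the involutive case $\phi(a^*)=-\phi(a)$.

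The sum of these forms over all non-loop edges is $\nu\,\phi[\tau m_1,\tau m_2]$. This vanishes on $N_1\otimes N_2=J_{11}\cap J_{22}$. We can therefore add forms for the two loops to make the total zero, and apply Lemma 6.

The only edge disjoint from $\alpha\beta$ is $\beta\alpha$. So $v_{\alpha\beta}+v_{\beta\alpha}=0$, that is, $\phi[m_\alpha,m_\beta]=0$. Hence $\phi$ vanishes on $L_{12}$.

(b) Let forms $\phi_k$ on $L_{ij}\otimes L_k$, for the three cyclic orders $(i,j,k)$, together annihilate all Jacobi tensors. It suffices to show that they factor through the bracket.

Extend $\phi_k$ to $\tilde R_{ij}\otimes\tilde R_k$ so that it is unchanged by applying $\tau$ in either factor. For $\{|\alpha|,|\beta|,k\}=\{1,2,3\}$, put
$$v_{\alpha\beta}=\operatorname{sgn}(|\alpha|,|\beta|,k)\;\phi_k(m_\alpha m_\beta\otimes m_k).$$
As in (a), this is a balanced form that depends only on the edge. The sum over all non-loop edges is
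$$\nu\sum_{\rm cyclic}\phi_k([\tau m_i,\tau m_j]\otimes\tau m_k).$$
This vanishes on $N_1\otimes N_2\otimes N_3$. Add forms for the three loops, and apply Lemma 6 to obtain forms $w_{e,f}$.

The space $\tilde R_{123}$ is the direct sum of the spaces $M_\alpha M_\beta M_\gamma\cong E/(J_{\alpha\beta}+J_{\beta\gamma})$. So we can define a form $\psi$ on it by
$$\psi(m_\alpha m_\beta m_\gamma)=\operatorname{sgn}(|\alpha|,|\beta|,|\gamma|)\;w_{\alpha\beta,\beta\gamma}(m_1\otimes m_2\otimes m_3).$$
In the involutive case, $-(m_\alpha m_\beta m_\gamma)^*=m_{\gamma^*}m_{\beta^*}m_{\alpha^*}$. This operation changes the sign of the permutation and interchanges the two edges. Hence $\psi=\psi\tau$.

Now let $(|\alpha|,|\beta|,k)$ be cyclic, and let $m_k\in N_k$. The edges disjoint from $\alpha\beta$ are $\beta\alpha$, $kk$, and the edges $\beta\gamma$ and $\gamma\alpha$ with $|\gamma|=k$. In the sum $v_{\alpha\beta}+v_{\beta\alpha}$, the terms $w_{\alpha\beta,\beta\alpha}$ and $w_{\beta\alpha,\alpha\beta}$ cancel, and the terms involving $kk$ vanish. Therefore
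$$\begin{aligned}
\phi_k([m_\alpha,m_\beta]\otimes m_k)&=\sum_{|\gamma|=k}\big(w_{\alpha\beta,\beta\gamma}-w_{\gamma\alpha,\alpha\beta}+w_{\beta\alpha,\alpha\gamma}-w_{\gamma\beta,\beta\alpha}\big)\\
&=\sum_{|\gamma|=k}\psi\big[[m_\alpha,m_\beta],m_\gamma\big]\\
&=\nu\,\psi\big[\tau[m_\alpha,m_\beta],\,\tau m_k\big].
\end{aligned}$$
Thus $\phi_k(f\otimes g)=\nu\,\psi[f,g]$ on $L_{ij}\otimes L_k$. ∎

## 5. Finite presentation

As in [10], we truncate an infinite presentation and show that the truncations stabilize.

Write $R=A/(\mathcal R)$. Here $A$ is the free unital algebra on a finite set $X$, and $\mathcal R$ is a finite set of ideal generators. In the involutive case, $X=X^*$ and the quotient map respects $*$. Let $\tilde A$ be obtained from $A$ by adjoining the $z_i$ as before.

The Lie algebra $\mathcal C(A)=\bigoplus\mathcal C_n$ is graded. By (5), $\mathcal C_n$ is spanned by the finitely many symbols $\langle x,p\rangle$, with $x\in X$ and $p$ a word of length $n-1$. The kernel of $\mathcal C(A)\to\mathcal C(R)$ is spanned by the symbols $\langle x,p\rho q\rangle$, with $\rho\in\mathcal R$ and $p,q$ words. The analogous statement holds for $\mathcal C(\tilde A)\to\mathcal C(\tilde R)$.

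For a linear map $\theta$ from $\mathcal C_{\le n}$ to a Lie algebra, consider two conditions.

* **(B$_n$)** $[\theta u,\theta v]=\theta[u,v]$ whenever $\deg u+\deg v\le n$.
* **(R$_n$)** $\theta\langle x,p\rho q\rangle=0$ whenever $1+|p|+\deg\rho+|q|\le n$.

### 5.1. Substituting long words

A *split tensor* is an element
$$\zeta=\sum f\otimes g\ \in\bigoplus_{\emptyset\ne S\subsetneq\{1,2,3\}}\mathcal C(\tilde A)_S\otimes\mathcal C(\tilde A)_{S^c}.$$
It is *null* if $\sum[f,g]=0$ in $\mathcal C(\tilde R)$. Given a map $\theta$ on $\mathcal C_{\le n-1}$ and a triple $w=(w_1,w_2,w_3)$ of words, put
$$\zeta(w)=\sum[\theta f(w),\theta g(w)],$$
provided that all the arguments of $\theta$ have degree less than $n$.

**Lemma 8.** *For every null tensor $\zeta$ there is a constant $c_\zeta$, independent of $n$ and $\theta$, with the following property. If $\theta$ satisfies* (B$_{n-1}$) *and* (R$_{n-1}$), *if all $|w_i|\ge c_\zeta$, and if $\sum|w_i|\le n$, then $\zeta(w)=0$.*

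*Proof.* By Lemma 5 and Proposition 7(b), $\zeta$ is a finite sum of split tensors of three kinds:

1. tensors $f\otimes g+g\otimes f$;
2. Jacobi tensors with $f_i\in\mathcal C(\tilde A)_i$;
3. tensors having a factor $\langle a,p\rho q\rangle$, where $a,p,q$ are monomials and $\rho\in\mathcal R$.

Choose $c_\zeta$ larger than the total $X$-degree of each of these expressions, counting each $\rho$ with its full degree. After substitution, every subexpression that omits some $z_i$ has degree less than $n$.

Tensors of the first kind give zero by antisymmetry. Those of the second kind give zero by (B$_{n-1}$) and the Jacobi identity. Those of the third kind give zero by (R$_{n-1}$), after using (5) to reduce the first argument to a letter. ∎

### 5.2. The truncated presentations

By Lemma 5 and Proposition 7(a), there are finitely many $f_t\in\mathcal C(\tilde A)_1$ and $g_t\in\mathcal C(\tilde A)_2$ with
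$$\langle z_1,z_2\rangle=\sum_t[f_t(z_1),g_t(z_2)]\quad\text{in }\mathcal C(\tilde R).\tag{6}$$
Specializing $z_1$ and $z_2$ shows that $\mathcal C(R)$ is perfect. Put
$$\mathbf b(m,m')=\sum_tf_t(m)\otimes g_t(m').$$

By (5), every $h\in\mathcal C(\tilde A)_{123}$ can be written as $\sum\lambda\langle m,m'\rangle$ without increasing its $X$-degree, where each of the monomials $m,m'$ involves some $z_i$. Fix such an expression and put $\zeta_h=\sum\lambda\,\mathbf b(m,m')$. By (6), this is a split tensor whose bracket equals $h$ in $\mathcal C(\tilde R)$.

The following tensors are therefore null.

* **(a)** $\mathbf b(z_1z_2,z_3)+\mathbf b(z_3,z_1z_2)$.
* **(b)** $\mathbf b(z_1,z_2z_3)+\mathbf b(z_2,z_3z_1)+\mathbf b(z_3,z_1z_2)$.
* **(c)** $\mathbf b(z_1z_2,z_3)-\mathbf b(z_2^*z_1^*,z_3^*)$, in the involutive case.

Now let $p,q$ be monomials such that $pq$ has degree 1 in each $z_i$. Let $x,x'\in X$ and $\rho\in\mathcal R$, and put $u=\langle x,p\rangle$ and $v=\langle x',q\rangle$. The following tensors are also null.

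* **(d)** $\zeta_{\langle x,p\rho q\rangle}$.
* **(e)** $\zeta_{[u,v]}-u\otimes v$, if both $p$ and $q$ involve some $z_i$.
* **(f)** $\zeta_{[u,v]}-u\cdot\zeta_v$, if $p$ is a word in $X$. Here $u\cdot(f\otimes g)=[u,f]\otimes g+f\otimes[u,g]$.

We choose two constants in succession. Each choice involves only finitely many tensors.

First choose $c_0$ larger than the $X$-degrees of all $f_t$ and $g_t$. Require also that $c_0\ge c_\zeta$ for (a), (b) and (c), and for (d) and (e) with $(p,q)=(z_1z_2,z_3)$ or $(z_1,z_2z_3)$.

Then choose $c_1\ge c_0$ such that $c_1\ge c_\zeta$ for (d) and (f) whenever one of $p,q$ is $z_1z_2z_3$ and the other is a word in $X$ of length less than $c_0$.

Let $G_n$ be the Lie algebra generated by symbols $\theta u$, linear in $u\in\mathcal C_{\le n}$, subject to (B$_n$), (R$_n$) and the following relations.

* **(S$_n$)** For all words $p,q$ with $|p|,|q|\ge c_0$ and $|p|+|q|\le n$,
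$$\theta\langle p,q\rangle=\beta(p,q),\qquad\text{where }\ \beta(p,q):=\sum_t[\theta f_t(p),\theta g_t(q)].$$

By the choice of $c_0$, the elements $f_t(p)$ and $g_t(q)$ have degree less than $|p|+|q|$. Each $G_n$ is finitely presented. The relations (S$_n$) hold in $\mathcal C(R)$ by (6), so
$$\varinjlim G_n=\mathcal C(R).$$

### 5.3. Stabilization

**Proposition 9.** *The natural map $G_{n-1}\to G_n$ is an isomorphism for all large $n$.*

*Proof.* We extend $\theta:\mathcal C_{\le n-1}\to G_{n-1}$ to degree $n$ so that all the relations of $G_n$ hold. Assume throughout that $n\geq 8c_0$.

**Step 1: the extension.** For words $p,q$ with $|p|,|q|\ge c_0$ and $|p|+|q|=n$, the element $\beta(p,q)$ is already defined in $G_{n-1}$. One of $p,q$ can be cut into two words of length at least $c_0$. Lemma 8, applied to (a) and (c), therefore gives
$$\beta(p,q)=-\beta(q,p),\qquad\beta(p^*,q^*)=\beta(p,q).\tag{7}$$

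Write a word of length $n$ around a circle. Two gaps $i,j$ between letters determine the word $p$ read from $i$ to $j$ and the word $q$ read from $j$ to $i$. Call $i$ and $j$ *far apart* if both words have length at least $c_0$. In that case write $\beta_{ij}=\beta(p,q)$.

By (7), $\beta_{ij}=-\beta_{ji}$. By Lemma 8 applied to (b), $\beta_{ij}+\beta_{jk}=\beta_{ik}$ whenever $i,j,k$ are pairwise far apart.

Since $n\ge8c_0$, for any four gaps there is a gap far from all four. For arbitrary gaps $i,j$, choose $k$ far from both and put
$$\bar\beta_{ij}=\beta_{ik}+\beta_{kj}.$$
Two choices of $k$ that are far from each other give the same value. Any two choices can be compared through a third, far from both of them and from $i$ and $j$. So $\bar\beta_{ij}$ is well defined, and it equals $\beta_{ij}$ when $i$ and $j$ are far apart.

Using a common auxiliary gap, we see that $\bar\beta_{ii}=0$ and $\bar\beta_{ij}+\bar\beta_{jk}=\bar\beta_{ik}$ for all gaps. In the involutive case, (7) shows that $\bar\beta$ is also compatible with reversing the circle and starring its letters. These are exactly the relations (5) in degree $n$, with empty words corresponding to coincident gaps.

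Thus $\theta\langle p,q\rangle:=\bar\beta_{ij}$ extends $\theta$ to $\mathcal C_n$, and (S$_n$) holds. Consequently, for $h\in\mathcal C(\tilde A)_{123}$,
$$\theta h(w)=\zeta_h(w)\quad\text{if all }|w_i|\ge c_0\text{ and }\deg_Xh+\textstyle\sum|w_i|\le n.\tag{8}$$

**Step 2: the relations (R$_n$).** Consider $\langle x,p\rho q\rangle$ with $1+|p|+\deg\rho+|q|=n$. For large $n$, we can do one of two things.

* If $|p|,|q|\ge c_0$, cut the longer of the two words into two words of length at least $c_0$.
* Otherwise, keep the short word as a coefficient, and cut the other into three words of length at least $c_1$.

In either case $\langle x,p\rho q\rangle=h(w)$, where $\zeta_h$ is one of the tensors (d) used to choose $c_0$ or $c_1$ respectively. By (8) and Lemma 8,
$$\theta h(w)=\zeta_h(w)=0.$$

**Step 3: the relations (B$_n$).** It suffices to treat $\langle x,p\rangle$ and $\langle x',q\rangle$, where $|p|\le|q|$ and $|p|+|q|+2=n$. Cut the words as in Step 2, and write these two elements as $u(w)$ and $v(w)$.

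If $|p|\ge c_0$, then (8) and Lemma 8 applied to (e) give
$$\theta[u,v](w)=\zeta_{[u,v]}(w)=[\theta u(w),\theta v(w)].$$

If $|p|<c_0$, then $u$ involves no $z_i$. Write $\zeta_v=\sum f\otimes g$. By (8), the Jacobi identity and (B$_{n-1}$),
$$[\theta u,\theta v(w)]=\sum\big[\theta u,[\theta f(w),\theta g(w)]\big]=(u\cdot\zeta_v)(w).$$
Here (B$_{n-1}$) applies because $f(w)$ and $g(w)$ have degree less than $|q|+1$. By Lemma 8 applied to (f), and by (8), the last expression equals $\zeta_{[u,v]}(w)=\theta[u,v](w)$.

**Step 4: conclusion.** We have constructed a homomorphism $G_n\to G_{n-1}$ that is a left inverse of the natural map.

The natural map is also surjective. Indeed, by (5) and the use of an auxiliary gap, $\mathcal C_n$ is spanned by symbols $\langle p,q\rangle$ with $|p|,|q|\ge c_0$. The relations (S$_n$) express the corresponding generators in terms of generators of lower degree. ∎

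**Proof of Theorem D.** By Proposition 9, $\mathcal C(R)\cong G_n$ for large $n$. So $\mathcal C(R)$ is a finitely presented perfect central extension of $L$, with kernel $\mathcal H(R)$.

The quotient $L$ is finitely presented exactly when $\mathcal H(R)$ is finitely generated as an ideal. Since this ideal is central, that means $\dim\mathcal H(R)<\infty$.

Finally, $L$ and $\mathcal C(R)$ have the same universal central extension. It is an extension of $\mathcal C(R)$ by $H_2(\mathcal C(R))$, which is finite-dimensional because $\mathcal C(R)$ is finitely presented. Hence the universal central extension is finitely presented. ∎
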